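\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\OO}{\mathcal O}
\newcommand{\bO}{\mathbf O}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\uu}{\mathrm u}
\newcommand{\st}{\mathrm s}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Breakdown of homoclinic orbits to $L_3$ in the RPC3BP.\\ A complete asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

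\begin{document}
\maketitle

\begin{abstract}
In the Restricted Planar Circular 3-Body Problem with small mass ratio $\mu$, the Lagrange point $L_3$ has one-dimensional stable and unstable manifolds that are exponentially close to each other. Baldom\'a, Giralt and Guardia found the leading term of their distance, with a relative error $\OO(1/|\log\mu|)$.

We expand the vector joining the two manifolds, including its phase, to all orders. The series involved are Gevrey, and truncating them optimally leaves a relative error $\OO(e^{-c/\sqrt\mu})$.

We also identify the inner equation with Hill's problem and obtain the first two coefficients of the distance from explicit recurrences. Both are proved to be positive, without computer assistance. Hence the relative error of the leading term is exactly of order $\mu^{1/3}$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the Restricted Planar Circular 3-Body Problem (RPC3BP), a star of mass $1-\mu$ and a planet of mass $\mu$ revolve on circles, and a massless body moves in their plane. In the rotating frame in which the star is at $(\mu,0)$ and the planet at $(\mu-1,0)$, and in symplectic polar coordinates $(r,\theta,R,G)$, the Hamiltonian is
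\begin{equation}\label{eq:H}
H=\frac12\Big(R^2+\frac{G^2}{r^2}\Big)-G-\frac1r+\mu U,\qquad
\mu U(r,\theta;\mu)=\frac1r-\frac{1-\mu}{\sqrt{r^2-2\mu r\cos\theta+\mu^2}}-\frac{\mu}{d_{\rm p}}.
\end{equation}
Here $d_{\rm p}$ is the distance to the planet, $d_{\rm p}^2=(r-1+\mu)^2+4(1-\mu)r\cos^2\frac\theta2$.

Of the five equilibria of $H$, the one on the far side of the star is called $L_3$. It has $\theta=R=0$ and $r,G=1+\OO(\mu)$, and it depends analytically on $\mu$. It is a saddle-center with real eigenvalues of order $\sqrt\mu$ and imaginary ones close to $\pm i$ (see \cite{Sze67}). The invariant manifolds attached to $L_3$ delimit the regions of practical stability around $L_4$ and $L_5$ \cite{SST13}.

Because of the two time scales, the stable and unstable curves of $L_3$ agree to all orders in $\mu$. Baldom\'a, Giralt and Guardia \cite{BGG1,BGG2} showed that their distance in a transverse section is
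\begin{equation}\label{eq:old}
\sqrt[3]4\,\mu^{\frac13}e^{-\frac A{\sqrt\mu}}\Big[|\Theta|+\OO\Big(\frac1{|\log\mu|}\Big)\Big],
\qquad
A=\int_0^{\frac{\sqrt2-1}2}\frac2{1-x}\sqrt{\frac{x}{3(x+1)(1-4x-4x^2)}}\,dx,
\end{equation}
where $\Theta$ is the Stokes constant of an inner equation. With Capi\'nski, they gave a computer assisted proof that $\Theta\neq0$ \cite{BCGG}; see however Remark~\ref{rem:sign}. In \cite{BGG3} they deduced the existence of two-round homoclinic orbits, horseshoes and Newhouse domains. To our knowledge, \eqref{eq:old} is the most precise formula available.

Complete asymptotic series for exponentially small splittings are known for some area preserving maps \cite{Gel99,GB08}, and Gevrey growth of such series has been observed numerically \cite{DR99}. For saddle-centers born in local bifurcations, see \cite{BCS13,GL14}. These works do not cover $L_3$, whose limit separatrix has branch points at complex collisions with the planet.

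\subsection{The splitting of the invariant manifolds of $L_3$ to all orders}

Let
\[
V(\theta)=U(1,\theta;0)=1-\cos\theta-\frac1{2\cos(\theta/2)},\qquad \theta_0=\arccos\big(\tfrac12-\sqrt2\big).
\]
Fix $\theta_*\in(0,\theta_0)$, for instance $\theta_*=\pi/2$. Consider the branches of the unstable and stable manifolds that go around $L_5$. Denote by $\mathcal P^\uu$ and $\mathcal P^\st$ the coordinates $(r,R,G)$ of their first intersections with the section $\{\theta=\theta_*,\ r>1\}$.

For $p>0$, we say that a function $f$ of small $\mu>0$ belongs to the Gevrey class $\GG_p$ if there are numbers $f_n$ and $K$ such that
\begin{equation}\label{eq:gevrey}
\Big|f(\mu)-\sum_{n<N}f_n\mu^{pn}\Big|\le K\big(KN\sqrt\mu\big)^{2pN}\qquad\text{for all }N\ge1 .
\end{equation}
No regularity of $f$ is required.

\begin{theorem}\label{thm:main}
For $\mu>0$ small enough,
\[
\mathcal P^\st-\mathcal P^\uu=\mu^{\frac13}e^{-\frac A{\sqrt\mu}}\,\Re\Big[S(\mu)\,e^{i\phi(\mu)}\,\mathbf v(\mu)\Big],
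\qquad
\phi(\mu)=-\frac{u_*}{\sqrt\mu}+\frac59(\pi-\theta_*)+\beta(\mu)\log\mu,
\]
where $u_*=\int_{\theta_*}^{\theta_0}(6V(\theta)+3)^{-1/2}d\theta$ and:
\begin{itemize}
\item $S\sim\sum_{n\geq0}S_n\mu^{n/3}$ is complex valued and belongs to $\GG_{1/3}$. The coefficient $S_0$ is real, and
\[
2.8<S_0<3.3,\qquad \Re S_1>3.9 .
\]
\item $\beta\sim\sum_{n\ge1}\beta_n\mu^n$ is real valued and belongs to $\GG_1$.
\item $\mathbf v\sim(1,-i,0)+\sum_{n\ge1}\mathbf v_n\mu^{n/2}$ takes values in $\mathbb C^3$ and belongs to $\GG_{1/2}$.
\end{itemize}
The functions $S$ and $\beta$ do not depend on $\theta_*$.
\end{theorem}

Proposition~\ref{prop:limits} gives $S_0$ and $\Re S_1$ as explicit limits.

\begin{corollary}\label{cor:main}
As $\mu\to0$,
\[
\|\mathcal P^\st-\mathcal P^\uu\|=\mu^{\frac13}e^{-\frac A{\sqrt\mu}}\Big[S_0+(\Re S_1)\,\mu^{\frac13}+\OO(\mu^{\frac12})\Big].
\]
Thus the error in \eqref{eq:old} is $\OO(\mu^{1/3})$ and is not $o(\mu^{1/3})$. Moreover, there are $c,c'>0$ such that replacing $S,\beta,\mathbf v$ by the first $\lfloor c'/\sqrt\mu\rfloor$ terms of their series gives $\mathcal P^\st-\mathcal P^\uu$ with relative error $\OO(e^{-c/\sqrt\mu})$.
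\end{corollary}

Indeed, $\|\Re(\zeta\mathbf v)\|=|\zeta|(1+\OO(\sqrt\mu))$ uniformly in $\zeta\in\mathbb C$. The last claim is \eqref{eq:gevrey} with $N=\lfloor c'/\sqrt\mu\rfloor$ and $Kc'<1$.

\begin{remark}\label{rem:sign}
Corollary~\ref{cor:main} confirms the form of \eqref{eq:old}, with $|\Theta|=S_0/\sqrt[3]4>1.76$. This disagrees with the numerical value $1.63$ reported in \cite{BGG1,BCGG}. We attribute the disagreement to two signs in the inner equation printed in the arXiv versions of \cite{BGG1,BGG2,BCGG}. In their notation:
\begin{enumerate}[label=(\roman*)]
\item Along the separatrix, $\sqrt{2+2\cos\la}\approx\pi-\la\approx-3\alpha_+(u-iA)^{2/3}$, with $\alpha_+^3=\frac12$. So the term $\frac13U^{-2/3}\big((1+\mathcal J)^{-1/2}-1\big)$ should enter $\mathcal K$ with a plus sign. It is printed with a minus sign.
\item For $\mu=0$, the variable $\eta=\sqrt{L-G}\,e^{ig}$ satisfies $\dot\eta=-i\eta$, because $\dot g=-1$. The printed equations use $\dot\eta=i\eta$.
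\end{enumerate}
We therefore use no result on that equation, and we prove $S_0\ne0$ directly. From those papers we need only Proposition~\ref{prop:sep}, which concerns a system with one degree of freedom and involves neither sign.
\end{remark}

\subsection{The strategy to prove Theorem \ref{thm:main}}

As in \cite{BGG2}, we follow Lazutkin's plan \cite{Laz05} of continuing the manifolds up to a complex singularity of the limit separatrix. In \cite{BGG2} the manifolds are compared there with the solutions of one inner equation. That comparison has only polynomial accuracy, which is the origin of the logarithm in \eqref{eq:old}. Our steps are the following.
\begin{enumerate}[label=\Alph*.]
\item We reduce the problem to a planar singularly perturbed equation. A Riccati transformation then gives a scalar linear equation for the difference between the manifolds.
\item Near the singularity we construct local solutions of the full equation. They are defined on triangles of size $L$ in the inner variable, and they are analytic in $h=\mu^{1/3}$ on a complex disc of radius of order $L^{-2/3}$.
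\item Each triangle gives an approximate Stokes constant $S_L(h)$. Doubling $L$ changes it by $\OO(e^{-cL})$, and this forces a Gevrey expansion. For $L$ of order $\mu^{-1/2}$, the local solutions are exponentially close to the manifolds.
\item We read $S_0$ and $\Re S_1$ from the growth of the coefficients of formal solutions of Hill's problem and of its variational equation.
\end{enumerate}

Several ideas come from elsewhere. Lemma~\ref{lem:slow} is a form of the classical exponential estimates of \cite{Nei84,CRSS00}. Step C is modelled on the Ramis--Sibuya principle that exponentially small differences imply Gevrey asymptotics; see \cite{Bal00}, and \cite{FS13} for its use in matching. Stokes constants of maps are obtained from formal series in \cite{HM93,GS01}. Series for encounters in Hill's problem appear in \cite{HP86}.

Section~\ref{sec:form} carries out Step A and restates the result as Theorem~\ref{thm:w}. Section~\ref{sec:proof} proves that theorem from propositions established in Sections~\ref{sec:exist}, \ref{sec:match} and \ref{sec:hill}, which correspond to Steps B, C and D. The appendices contain two technical lemmas.

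\section{A planar singular formulation of the problem}\label{sec:form}

Put $\e=\sqrt\mu$ and $h=\mu^{1/3}$. The letters $C,c,K$ denote positive constants whose values may change. We use two standard facts on Gevrey asymptotics \cite{Bal00}.
\begin{itemize}
\item $\GG_{1/2}$ is an algebra that contains $\GG_1$. It is stable under conjugation, under composition with functions analytic at $f_0$, and under $f\mapsto(f-f_0)/\e$.
\item Let $|f_n|\le K(Kn)^{2pn}$. Cut the series $\sum f_n\mu^{pn}$ at an order $N\ge c/\e$ up to which the numbers $(Kn\e)^{2pn}$ decrease geometrically. The resulting function belongs to $\GG_p$ and has this series as its expansion.
\end{itemize}

The limit separatrix is the solution of
\[
\la'=-3\La,\qquad \La'=-V'(\la),\qquad (\la,\La)(0)=(\theta_0,0).
\]
It satisfies $\frac32\La^2=V(\la)+\frac12$ and $\la(u_*)=\theta_*$. For real $u$, $\La(u)$ has the sign of $u$.

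\begin{proposition}[{\cite{BGG1}; see \cite[Theorem 3.1]{BGG2}}]\label{prop:sep}
For some $c>0$, the separatrix extends analytically to $\{|\Im u|<A+c|\Re u|\}$, and there $\La$ vanishes only at $u=0$. It also extends to small discs around $\pm iA$, slit along the vertical rays that point away from the real axis. In these discs $|\La|$ is comparable to $|u\mp iA|^{-1/3}$.
\end{proposition}

Hence, for some $d>0$, the separatrix is analytic on
\[
\Pi^\uu=\{|\Im u|<A\}\cup\{\Re u<0,\ |\Im u|<A+d\}\qquad\text{and}\qquad\Pi^\st=-\Pi^\uu .
\]
On these sets $\La\neq0$ for $u\ne0$, and $\cos(\la/2)\neq0$ by the energy relation. We always take the branch of $d_{\rm p}$ close to $2\cos(\theta/2)$.

The energy of $L_3$ is $-\frac32+\mu E(\mu)$, with $E$ analytic and $E(0)=-\frac12$. On this level we introduce $(u,Z_1,Z_2)$ by
\[
\theta=\la(u),\qquad r=1+\sigma\rho,\qquad R=\sigma Z_2,\qquad\text{where}\quad \sigma=\e\La(u),\quad\rho=2+Z_1 .
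\]
Since $H=\frac12R^2+\frac12r^2\dot\theta^2-\frac12r^2-\frac1r+\mu U$, we have $\dot\theta=-\sigma W$, $G=r^2(1-\sigma W)$ and $\dot R=\sigma B$, where
\begin{align*}
W&=\frac1r\Big[\rho^2\Big(1+\frac2r\Big)-Z_2^2-\frac{2(U-E)}{\La^2}\Big]^{1/2},\\
B&=\rho\Big(1+\frac1r+\frac1{r^2}\Big)-2rW+\sigma rW^2-\frac\e\La\,\partial_rU .
\end{align*}
At $\e=0$ these reduce to $W=(3\rho^2-Z_2^2-3)^{1/2}=3+2Z_1+\OO(|Z|^2)$ and $B=3\rho-2W$. As $\dot u=\e W/3$, orbits are solutions of
\begin{equation}\label{eq:Z}
\e\partial_uZ_1=\frac3WZ_2-\e\frac{\La'}\La\rho,\qquad
\e\partial_uZ_2=\frac3WB-\e\frac{\La'}\La Z_2 .
\end{equation}
In the coordinates $z=(Z_1-iZ_2,\,Z_1+iZ_2)$ we write this as
\begin{equation}\label{eq:z}
\e\partial_uz=F(u,z,\e),\qquad F(u,z,0)=(iz_1,-iz_2)+\OO(|z|^2).
\end{equation}
Note that $F(u,z,0)$ does not depend on $u$. The next proposition is proved in Section~\ref{sec:outer}.

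\begin{proposition}\label{prop:outer}
Let $\diamond\in\{\uu,\st\}$ and fix a compact subset of $\Pi^\diamond\setminus\{0\}$. For small $\e$, the corresponding manifold of $L_3$ is given near this set by an analytic solution $z^\diamond=\OO(\e)$ of \eqref{eq:z}. The function $Z^\diamond$ is real for real $u$, and $\mathcal P^\diamond$ corresponds to $u=u_*$.
\end{proposition}

We measure the splitting by
\[
\Delta=h^{-1}\sigma\,(z^\st-z^\uu)=h^{-1}\big(\Delta r-i\Delta R,\ \Delta r+i\Delta R\big),
\]
where $\Delta r=r^\st-r^\uu$ and $\Delta R=R^\st-R^\uu$. It satisfies
\[
\e\partial_u\Delta=M\Delta,\qquad M=\int_0^1D_zF\big(u,z^\uu+t(z^\st-z^\uu),\e\big)\,dt+\e\frac{\La'}\La\,\mathrm{Id}.
\]
On the energy level, regard $G$ as a function of $(r,R,\theta)$. Then $dr/d\theta=-\partial_RG$ and $dR/d\theta=\partial_rG$. This field has zero divergence, so $\operatorname{tr}M=0$.

If $q$ solves the Riccati equation
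\begin{equation}\label{eq:q}
\e\partial_uq=(M_{22}-M_{11})q-M_{21}+M_{12}q^2,
\end{equation}
then a direct computation gives
\begin{equation}\label{eq:w}
\e\partial_uw=\omega w,\qquad\text{where}\quad w=\Delta_2+q\Delta_1,\quad \omega=M_{22}+qM_{12}.
\end{equation}
We call \emph{extended system} the equations \eqref{eq:z} and \eqref{eq:q} for $\eta=(z^\uu,z^\st,q)\in\mathbb C^5$. Its linear part at $\eta=0$, $\e=0$ is constant and diagonalizable, with eigenvalues $\pm i,\pm i,-2i$.

\begin{theorem}\label{thm:w}
There are $S$ and $\beta$ as in Theorem~\ref{thm:main}, and a solution $q=\OO(\e)$ of \eqref{eq:q} near $u_*$, such that
\[
w(u_*)=S(\mu)\exp\Big(-\frac A\e+i\phi(\mu)+\mathcal R(\mu)\Big),\qquad \mathcal R\in\GG_{1/2},\quad\mathcal R=\OO(\e).
\]
Moreover, $\Psi(\eta(u_*),\e)\in\GG_{1/2}$ for every function $\Psi$ analytic at the origin.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

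At $u_*$ we have $\Delta_1=\overline{\Delta_2}$, so $\Delta_2=(w-q\bar w)/(1-|q|^2)$. That is,
\[
(\Delta r,\Delta R)=h\,\Re\Big[\frac{w}{1-|q|^2}\big(1-\bar q,\ -i(1+\bar q)\big)\Big].
\]
The function $(G-1)/\sigma=\rho(1+r)-r^2W$ is real-analytic in $(Z,\e)$, and its gradient in $Z$ vanishes at the origin. Averaging this gradient between $Z^\uu$ and $Z^\st$ gives $G^\st-G^\uu=k_1\Delta r+k_2\Delta R$, with real $k_j\in\GG_{1/2}$ and $k_j=\OO(\e)$. The theorem follows with
\[
(v_1,v_2)=\frac{e^{\mathcal R}}{1-|q|^2}\big(1-\bar q,-i(1+\bar q)\big),\qquad\mathbf v=(v_1,v_2,k_1v_1+k_2v_2).
\]

\section{Proof of Theorem \ref{thm:w}}\label{sec:proof}

\subsection{The equation near the singularity}

Near $u=iA$ we use, with principal branches,
\[
\tau=\frac{A+iu}\e,\qquad a=(A+iu)^{2/3}=h\tau^{2/3},\qquad b=\frac i\tau .
\]
Then $\mu=-a^3b^2$ and
\[
\e\partial_u=i\partial_\tau=\DD,\qquad \DD:=b\big(\tfrac23a\partial_a-b\partial_b\big).
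\]
Let $\alpha=(27/2)^{1/3}$.

\begin{lemma}\label{lem:chart}
There is a real-analytic function $\chi(a)=\alpha a-\frac12\alpha^2a^2+\OO(a^3)$ such that
\[
\pi-\la=\chi(a),\qquad \sigma=ab\,\ell(a),\qquad\text{where }\ell=\tfrac29\chi'.
\]
The function $W$, the function $\e\La'/\La$ and the right-hand side of \eqref{eq:Z} are convergent power series in $(a,b,Z)$ with real coefficients. At $b=0$ they take the same values as at $\e=0$.
\end{lemma}

\begin{proof}
For $u=it$ with $t>0$, the function $\chi=\pi-\la$ is real and decreasing, and
\[
(d\chi/dt)^2=-6V(\pi-\chi)-3=6\chi^{-1}\big(1-\tfrac52\chi+\OO(\chi^2)\big).
\]
It reaches $0$ at $t=A$, as the substitution $x=\cos(\la/2)$ in \eqref{eq:old} shows. Integration gives $a=\alpha^{-1}\chi(1+\frac12\chi+\dots)$, a convergent real series, which we invert. Then $3\sigma=\DD\chi$ gives $\sigma$, and so
\[
\e\La'/\La=b\big(-\tfrac13+\tfrac23a\ell'/\ell\big),\qquad \La^{-2}=-a/\ell^2,\qquad \e/\La=-a^2b/\ell .
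\]
Both $r-1+\mu=a(b\ell\rho-a^2b^2)$ and $\cos(\la/2)=\sin(\chi/2)$ are divisible by $a$. Hence $d_{\rm p}/a$ is analytic and equals $\alpha$ at the origin, and $\partial_r(d_{\rm p}^2)$ is divisible by $a$. Therefore $aU$ and $a^2\partial_rU$ are analytic. The claims now follow from the formulas for $W$ and $B$.
\end{proof}

Fix $a_0>0$ so small that these series, $1/W$ and the extended system are analytic and bounded for $|a|,|b|,|\eta|\le2a_0$. Equation \eqref{eq:z} becomes
\begin{equation}\label{eq:inner}
\partial_\tau z=(z_1,-z_2)+f(h\tau^{2/3},i/\tau,z),\qquad f(a,b,0)=\OO(b),\quad D_zf=\OO(|b|+|z|).
\end{equation}
This equation makes sense for complex $h$, including $h=0$. So do $\Delta$ and $w$, because $\sigma/h=i\tau^{-1/3}\ell(a)$.

\subsection{Formal solutions}

The following lemma is proved in Appendix~\ref{app:slow}.

\begin{lemma}\label{lem:slow}
Let $\mathcal N(s,\eta,\epsilon)$ and $\Psi(s,\eta,\epsilon)$ be analytic and bounded by $C_0$ for $|s|,|\eta|,|\epsilon|\le d_0$. Assume that $\mathcal N(s,\eta,0)=D\eta+\OO(|\eta|^2)$, where $D$ is a constant diagonalizable matrix with spectrum in $i\mathbb R\setminus\{0\}$.

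Then $\epsilon\partial_s\eta=\mathcal N$ has a unique formal solution $\hat\eta=\sum_{n\ge1}\eta_n(s)\epsilon^n$. Write $\Psi(0,\hat\eta(0),\epsilon)=\sum\Psi_n\epsilon^n$. There are $\delta_0,K>0$, depending only on $D,d_0,C_0$, such that $|\Psi_n|\le K(Kn)^n$ and such that the following holds. If $0<\epsilon\le\delta_0$ and $\eta$ is a solution on $[-id_0/2,id_0/2]$ with $|\eta|\le\delta_0$, then
\[
\Big|\Psi(0,\eta(0),\epsilon)-\sum_{n<N}\Psi_n\epsilon^n\Big|\le K(KN\epsilon)^N\qquad\text{for all }N\ge1 .
\]
\end{lemma}

Away from the singularity we apply the lemma with $\epsilon=\e$ and $s$ a translate of $u$.

Near the singularity we first rescale. Since $\DD$ raises the degree in $b$, the extended system has a unique formal solution $\hat\eta=\sum_{n\ge1}\eta_n(a)b^n$. For an analytic function $\Psi$, write $\Psi(a,b,\hat\eta)=\sum\Psi_n(a)b^n$. Given $\tau_0$, put $\tau=\tau_0+i|\tau_0|s$, $\epsilon=1/|\tau_0|$ and $\vartheta=|\tau_0|/\tau_0$. Then $\DD=\epsilon\partial_s$ and
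\[
a=a_*(1+i\vartheta s)^{2/3},\qquad b=\frac{i\vartheta\epsilon}{1+i\vartheta s},\qquad a_*=h\tau_0^{2/3}.
\]
Regard $a_*$ and $\vartheta$ as parameters, with $|a_*|\le a_0$ and $|\vartheta|=1$. The lemma applies uniformly in them, with $d_0\le\frac1{10}$. For $|a|\le a_0$ it gives
\begin{equation}\label{eq:innerexp}
|\Psi_n(a)|\le K(Kn)^n,\qquad\Big|\Psi(a,b,\eta(\tau))-\sum_{n<N}\Psi_n(a)b^n\Big|\le K\Big(\frac{KN}{|\tau|}\Big)^N .
\end{equation}
The second bound holds for large $|\tau|$, provided that $|\eta|\le\delta_0$ on the horizontal segment with center $\tau$ and length $|\tau|/10$. The same is true for equation \eqref{eq:inner} alone.

Denote the formal series of $\omega$ by $\hat\omega=\sum_n\omega_n(a)b^n=\sum_{n,j}\omega_{nj}a^jb^n$.

\begin{lemma}\label{lem:formal}
On the formal solution, $W=3-4\sigma+\OO(\e^2)$ and $\hat\omega=-i+\frac{5i}3\sigma+\OO(\e^2)$. In the variables $(a,b)$ the remainders are $\OO(b^2)$. Moreover, the numbers $\beta_m$ defined by
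\[
(-1)^m\omega_{2m+1,3m}=-2i\beta_m
\]
are real, and $\beta_0=0$.
\end{lemma}

\begin{proof}
Let $k=\partial_rU(1,\la;0)/\La$. Up to terms $\OO(\e^2)+\OO(Z_2^2)$,
\[
W^2=3\rho^2-3-\sigma(8\rho^3-6\rho)-2\e k\rho,\qquad B=3\rho-2W+\sigma(W^2-2\rho W-3\rho^2)-\e k .
\]
On the formal solution $Z=\OO(\e)$, so \eqref{eq:Z} gives $B=\OO(\e^2)$. Solving modulo $\e^2$, we find
\[
3Z_1=7\sigma+\e k,\qquad W=3-4\sigma,\qquad\partial_\rho W=2-10\sigma,\qquad\partial_\rho B=-1+6\sigma .
\]
Since $\operatorname{tr}M=0$ and $q,M_{12}=\OO(\e)$, we get $\hat\omega=M_{22}=\frac i2\cdot\frac3W(\partial_\rho B-1)=-i+\frac{5i}3\sigma$ modulo $\e^2$. In particular $\omega_1=\frac{5i}3a\ell(a)$, so $\beta_0=0$.

Let $^*$ denote conjugation of the coefficients of a series in $(a,b)$. By Lemma~\ref{lem:chart}, the formal solution $\hat Z$ has real coefficients. Hence $M_{11}=M_{22}^*$ and $M_{12}=M_{21}^*$ on it. From \eqref{eq:q}, its conjugate and $\operatorname{tr}M=0$ we obtain
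\[
\DD\log(1-\hat q\hat q^*)=M_{12}\hat q+M_{21}\hat q^*=\hat\omega+\hat\omega^* .
\]
As $\DD(a^jb^{n-1})=(\frac23j-n+1)a^jb^n$, the left side contains no monomial $a^{3m}b^{2m+1}$. Thus $\Re\omega_{2m+1,3m}=0$.
\end{proof}

We now integrate the truncated series $\hat\omega+i$ term by term. Fix $\gamma>0$ small compared with $1/K$, and define for large $L$
\begin{equation}\label{eq:Phi}
\Phi_L(\tau;h)=\sum_{1\le n<\gamma L}\psi_n(a)b^{n-1}-2i\log\tau\sum_{2m+1<\gamma L}\beta_mh^{3m},
\qquad
\psi_n=\sum_{2j\ne3(n-1)}\frac{\omega_{nj}\,a^j}{\frac23j-n+1}.
\end{equation}
Then $\DD\Phi_L=\sum_{1\le n<\gamma L}\omega_nb^n$ and $\psi_1=\frac{5i}9\chi$.

The denominators have modulus at least $\frac13$. By \eqref{eq:innerexp} and Cauchy's inequalities, for $|a|\le a_0/2$ and $\tau\ge L$ the contribution of $\omega_n$ to $\Phi_L$ is $\OO\big((Kn/\tau)^n\,\tau\log\tau\big)$. The logarithm is absent for $n=1,2$. These bounds decrease geometrically for $n\le2\gamma L$. Hence, in this range of $a$ and $\tau$,
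\begin{equation}\label{eq:Phibounds}
\Phi_L=\tfrac{5i}9\chi(a)+\OO(1/\tau),\qquad \Phi_{L'}-\Phi_L=\OO(e^{-cL})\quad\text{for }L\le L'\le2L .
\end{equation}

\subsection{Local solutions and their Stokes constants}

For $L\gg\kappa\gg1$, consider the triangle and the disc
\begin{align*}
\TT^\st_L&=\{\tau:\ \Re\tau+\Im\tau\ge\kappa,\ \ \Re\tau-\Im\tau\le6L,\ \ \Im\tau\le4L\},\\
\HH_L&=\{h:\ |h|\le a_0(11L)^{-2/3}\}.
\end{align*}
The top side of $\TT_L^\st$ has endpoints $\tau_-=\kappa-4L+4iL$ and $\tau_+=10L+4iL$. On the triangle, $\kappa/\sqrt2\le|\tau|\le11L$, so $|a|\le a_0$ for $h\in\HH_L$. Let $\TT^\uu_L$ be the complex conjugate triangle. Both contain the interval $[\kappa,6L]$. We use the maximum norm on $\mathbb C^2$.

\begin{proposition}\label{prop:triangle}
Let $\delta>0$ be small and then $\kappa$ be large. The following holds for all large $L$ and all $h\in\HH_L$.
\begin{enumerate}
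\item If $|c_1|,|c_2|\le\delta/2$, equation \eqref{eq:inner} has a unique analytic solution on $\TT^\st_L$ with $|z|\le\delta$, $z_1(\tau_+)=c_1$ and $z_2(\tau_-)=c_2$. It is analytic in $h$. Uniqueness also holds among solutions defined only on the top side.
\item Any two solutions on $\TT_L^\st$ that are bounded by $\delta$ satisfy
\[
|z(\tau)-\tilde z(\tau)|\le4\delta\,e^{-(4L-\Im\tau)/2}.
\]
This remains true if $6L$ is replaced by $-\kappa$ in the definition of the triangle.
\end{enumerate}
The symmetric statements hold on $\TT^\uu_L$.
\end{proposition}

The proof is in Section~\ref{sec:triangle}.

Take two such solutions, one on each triangle. On $[\kappa,6L]$ and for $|q|\le1$, equation \eqref{eq:q} reads $\partial_\tau q=-2q+\OO(\delta+\kappa^{-1})$, and the $q$-derivative of the remainder is equally small. We always choose the solution with $q(\kappa)=0$. It exists on the whole interval and is $\OO(\delta+\kappa^{-1})$. In the supremum norm it is a Lipschitz function of $(z^\uu,z^\st)$, uniformly in $L$. We fix $\delta$ and $\kappa$ so that $|\eta|\le\delta_0$, and so that $|\omega+i|$ and $|M_{11}-qM_{12}-i|$ are at most $\frac13$.

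Let $z_L^\diamond(\tau;h)$ be the solutions with $c_1=c_2=0$, and let $w_L$ be the associated function \eqref{eq:w}. We define
\begin{equation}\label{eq:SL}
S_L(h)=w_L(L;h)\,e^{L-\Phi_L(L;h)},\qquad h\in\HH_L .
\end{equation}

\begin{proposition}\label{prop:match}
The functions $S_L$ are uniformly bounded. There are numbers $S_n$ such that
\[
\Big|S_L(h)-\sum_{n<N}S_nh^n\Big|\le K\Big(\frac{KN}L\Big)^{2N/3}\qquad\text{for all }N\ge1,\ h\in\HH_L .
\]
For each $n$, the $n$-th Taylor coefficient of $S_L$ is $S_n+\OO(e^{-cL})$.
\end{proposition}

\begin{proposition}\label{prop:coef}
The number $S_0$ is real, $2.8<S_0<3.3$ and $\Re S_1>3.9$.
\end{proposition}

These propositions are proved in Sections~\ref{sec:match} and \ref{sec:hill}.

\subsection{End of the proof of Theorem \ref{thm:w}}

Fix $s_0>0$ with $11s_0<\min\{a_0^{3/2},d,A\}$, and take $L=s_0/\e$. Then $h=\e^{2/3}\in\HH_L$.

In the variable $u$, the convex hull of the top side of $\TT^\diamond_L$ and the interval $[L/2,2L]$ lies in a fixed compact subset of $\Pi^\diamond\setminus\{0\}$. There $z^\diamond=\OO(\e)$, by Proposition~\ref{prop:outer}. By item 1 of Proposition~\ref{prop:triangle}, $z^\diamond$ continues to $\TT^\diamond_L$ with $|z^\diamond|\le\delta$. By item 2, $z^\diamond-z_L^\diamond=\OO(e^{-2L})$ on $[\kappa,6L]$, and hence $w-w_L=\OO(e^{-2L})$ on that interval.

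The point $\tau=L$ is $u_1=i(A-s_0)$. We define
\[
S(\mu)=w(u_1)\,e^{L-\Phi_L(L;h)},\qquad \beta(\mu)=\sum_{2m+1<\gamma L}\beta_m\mu^m .
\]
Neither depends on $\theta_*$. Since $S(\mu)=S_L(h)+\OO(e^{-L})$, Proposition~\ref{prop:match} gives $S\in\GG_{1/3}$, and Proposition~\ref{prop:coef} gives the bounds on its coefficients. By \eqref{eq:innerexp} and Lemma~\ref{lem:formal}, $\beta$ is real, belongs to $\GG_1$ and is $\OO(\mu)$.

At $u_1$ we have $a=s_0^{2/3}$, $b=i\e/s_0$ and $\log\tau=\log s_0-\frac12\log\mu$. Thus \eqref{eq:Phi} gives
\begin{equation}\label{eq:piece1}
\Phi_L(L;h)=\tfrac{5i}9\big(\pi-\la(u_1)\big)+i\beta(\mu)\log\mu+\mathcal R_1,\qquad\mathcal R_1\in\GG_{1/2},\quad\mathcal R_1=\OO(\e).
\end{equation}

It remains to go from $u_1$ to $u_*$. By \eqref{eq:innerexp} with $N=1$, we have $q=\OO(\e)$ at $u_2=i(A-s_0/2)$. Consider the segments from $u_2$ to the points of a small fixed neighborhood of $[u_1,u_*]$. They stay in a compact subset of $\{|\Im u|<A\}\setminus\{0\}$, and $\Im u$ decreases along them at a rate bounded from below. On them $\e\partial_uq=-2iq+\OO(\e)$ as long as $|q|\le1$, and the linear part is contracting. So $q$ continues analytically to that neighborhood, with $q=\OO(\e)$.

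Lemma~\ref{lem:slow} therefore applies uniformly at the points of $[u_1,u_*]$. At $u_*$ it gives the last claim of the theorem. With $\Psi=\omega$, together with Lemma~\ref{lem:formal} and $\la'=-3\La$, it gives
\begin{equation}\label{eq:piece2}
\frac1\e\int_{u_1}^{u_*}\omega\,du=-\frac{i(u_*-u_1)}\e+\frac{5i}9\big(\la(u_1)-\theta_*\big)+\mathcal R_2,\qquad\mathcal R_2\in\GG_{1/2},\quad\mathcal R_2=\OO(\e).
\end{equation}
By \eqref{eq:w}, $w(u_*)$ is $w(u_1)$ times the exponential of \eqref{eq:piece2}. Since $L+i(u_*-u_1)/\e=(A+iu_*)/\e$, formulas \eqref{eq:piece1} and \eqref{eq:piece2} prove the theorem with $\mathcal R=\mathcal R_1+\mathcal R_2$.\qed

\section{The perturbed invariant manifolds}\label{sec:exist}

\subsection{The outer domains: proof of Proposition \ref{prop:outer}}\label{sec:outer}

We treat the unstable manifold; the stable one is handled in the same way, with time reversed. To pass the turning point $u=0$ we parametrize by the slow time $s=\e t$. Put
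\[
G=1+\e I,\qquad r=G^2+\e^2\big(x_1-\partial_rU(1,\theta;0)\big),\qquad R=\e^2\big(x_2-2V'(\theta)\big).
\]
Hamilton's equations for $\mathbf x=(\theta,I,x_1,x_2)$ become
\begin{equation}\label{eq:flow}
\begin{aligned}
\theta'&=-3I+\OO(\e),& x_1'&=\e^{-1}x_2+I\,k_1(\theta)+\OO(\e),\\
I'&=-V'(\theta)+\OO(\e),\qquad& x_2'&=-\e^{-1}x_1+I\,\big(k_2(\theta)+6x_1\big)+\OO(\e).
\end{aligned}
\end{equation}
The functions $k_j$ and the remainders are analytic, with uniform bounds on compact subsets of $\{\cos(\theta/2)\ne0\}$. The point $L_3$ is an equilibrium $\mathbf x_*=\OO(\e)$.

\emph{The local manifold.} Up to $\OO(\e)$, the linearization $\mathcal A$ at $\mathbf x_*$ is block lower triangular, with a bounded off-diagonal block. Its diagonal blocks are
\[
\mathcal A_0=\begin{pmatrix}0&-3\\-7/8&0\end{pmatrix}\qquad\text{and}\qquad\e^{-1}J,\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
For real $\nu$ we have $\|(\nu-\e^{-1}J)^{-1}\|\le\e$. Taking Schur complements, we find a real eigenvalue $\nu_\e=\nu_0+\OO(\e)$ of $\mathcal A$, where $\nu_0=\sqrt{21/8}$. Its eigenvector $\mathbf x_1$ is $\OO(\e)$-close to that of $\mathcal A_0$. Also, uniformly in $n\ge2$,
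\[
(n\nu_\e-\mathcal A)^{-1}=\operatorname{diag}\big((n\nu_0-\mathcal A_0)^{-1},0\big)+\OO(\e).
\]

We look for the manifold as $\mathbf x_*+\sum_{n\ge1}\mathbf x_n\zeta^n$, with $\zeta=\zeta_0e^{\nu_\e s}$. For $n\geq2$, the vector $\mathbf x_n$ is the above resolvent applied to the $n$-th coefficient of the nonlinear terms. These terms are analytic and bounded uniformly in $\e$. So we have a contraction in the space of absolutely convergent series on a small fixed disc, and it is $\OO(\e)$-close to its limit as $\e\to0$. For a suitable real $\zeta_0$, the limit fixed point is $(\la(s),\La(s),0,0)$. Thus $\mathbf x=(\la,\La,0,0)+\OO(\e)$ for $\Re s\le-C$ and $|\Im s|\le A+d$.

\emph{Continuation.} We follow the solution along horizontal lines in $\Pi^\uu$, for a bounded time. Suppose that $|x|\le C_1$ and that $(\theta,I)$ stays near the separatrix. Gronwall's inequality then gives $(\theta,I)=(\la,\La)+\OO(\e)$. The term $\e^{-1}Jx$ preserves the Hermitian norm, so $|x|'\le C(1+|x|)+\OO(\e)$, with $C$ independent of $C_1$. For $C_1$ large and $\e$ small, both assumptions therefore persist. On compact subsets of $\Pi^\uu$ we obtain
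\[
\theta=\la(s)+\OO(\e),\quad r=1+2\e\La(s)+\OO(\e^2),\quad R=\OO(\e^2),\quad\dot\theta=-3\e\La(s)+\OO(\e^2).
\]

Away from $0$ we have $\la'\ne0$, so $\theta(s)=\la(u)$ has an analytic solution $s=u+\OO(\e)$. It is real for real $u$, and it gives $Z=\OO(\e)$ and $W=3+\OO(\e)$. Finally, the real orbit first meets $\theta=\theta_*$ near $s=-u_*$, with $r<1$. It next meets it near $s=u_*$, with $r>1$.\qed

\subsection{The triangles: proof of Proposition \ref{prop:triangle}}\label{sec:triangle}

The boundary value problem is equivalent to
\[
z_1(\tau)=c_1e^{\tau-\tau_+}+\int_{\tau_+}^\tau e^{\tau-s}f_1\,ds,\qquad
z_2(\tau)=c_2e^{\tau_--\tau}+\int_{\tau_-}^\tau e^{s-\tau}f_2\,ds,
\]
with straight paths of integration. On these paths both kernels have modulus $e^{-|\Re(\tau-s)|}$, and $|\Im(\tau-s)|\le|\Re(\tau-s)|$. So the integral operators have norm at most $\sqrt2$ in the supremum norm.

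Choose $\delta$ and $\kappa$ so that $|f(a,b,0)|\le\delta/12$, and so that $f$ has Lipschitz constant at most $\frac1{12}$ on $|z|\le\delta$. The right-hand side is then a contraction of the ball of radius $\delta$, both on the triangle and on its top side. It is analytic in $h$. This proves item 1.

For item 2, use the norm $\sup|z(\tau)|e^{(4L-\Im\tau)/2}$. In this norm the integral operators are bounded by $2\sqrt2$. The boundary terms of $z-\tilde z$ are bounded by $2\delta$, because $|\Re(\tau-\tau_\pm)|\ge4L-\Im\tau$. Hence $\|z-\tilde z\|\le2\delta+\frac12\|z-\tilde z\|$. Only the slopes of the sides were used, so the argument covers the smaller triangle too.\qed

\section{Complex matching estimates}\label{sec:match}

We prove Proposition~\ref{prop:match}. Fix $L_0$ large and assume $L\ge L_0$.

\subsection{Comparison of two scales}

Let $L\le L'\le2L$ and $h\in\HH_{L'}$. Since $\TT_L^\diamond\subset\TT_{L'}^\diamond$, Proposition~\ref{prop:triangle} gives $w_{L'}(L)-w_L(L)=\OO(e^{-2L})$. By \eqref{eq:Phibounds}, the function $\varphi(\tau)=w_{L'}(\tau)e^{\tau-\Phi_L(\tau)}$ satisfies
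\[
\varphi(L)=S_L+\OO(e^{-L}),\qquad S_{L'}=\varphi(L')\big(1+\OO(e^{-cL})\big).
\]
By \eqref{eq:w}, and by \eqref{eq:innerexp} with $N=\lceil\gamma L\rceil$, on $[L,L']$ we have
\[
\partial_\tau\varphi=-i\Big(\omega-\sum_{0\le n<\gamma L}\omega_n(a)b^n\Big)\varphi=\OO(e^{-cL})\,\varphi .
\]
Therefore $S_{L'}=(S_L+\OO(e^{-L}))(1+\OO(e^{-cL}))$. Starting in $[L_0,2L_0]$ and doubling repeatedly, we see that the $S_L$ are uniformly bounded. It follows that
\begin{equation}\label{eq:dyadic}
|S_{L'}(h)-S_L(h)|\le Ce^{-cL},\qquad L\le L'\le2L,\quad h\in\HH_{L'} .
\end{equation}

\subsection{End of the proof of Proposition \ref{prop:match}}

By \eqref{eq:dyadic} and Cauchy's inequalities, each Taylor coefficient of $S_L$ converges exponentially fast as $L\to\infty$. Call the limits $S_n$.

Given $L$, let $k_0\le0$ be such that $2^{k_0}L\in[L_0,2L_0)$. Put $\varphi_{k_0}=S_{2^{k_0}L}$, and $\varphi_k=S_{2^kL}-S_{2^{k-1}L}$ for $k>k_0$. Then $|\varphi_k|\le Ce^{-c2^kL}$ on $\HH_{2^kL}$. Denoting by $\mathrm T_N$ the Taylor polynomial of degree $N-1$, we have
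\[
S_L(h)-\sum_{n<N}S_nh^n=\sum_{k_0\le k\le0}(\varphi_k-\mathrm T_N\varphi_k)(h)-\sum_{k>0}\mathrm T_N\varphi_k(h).
\]
The radius of $\HH_L$ is $2^{2k/3}$ times that of $\HH_{2^kL}$. So on $\HH_L$ the $k$-th term is at most $C(N+1)e^{-c2^kL}2^{2kN/3}$. For $k\le0$ this is the Schwarz lemma, and for $k>0$ it follows from Cauchy's inequalities. Finally,
\[
\sum_{k\ge k_0}e^{-c2^kL}(2^kL)^{2N/3}\le\sup_{x>0}\big(x^{2N/3}e^{-cx/2}\big)\sum_{k\ge k_0}e^{-c2^kL/2}\le C(CN)^{2N/3}.
\]
Dividing by $L^{2N/3}$ gives the stated bound.\qed

\section{The inner equation and its first variation}\label{sec:hill}

In this section we prove Proposition~\ref{prop:coef}.

\subsection{The limit solutions}

A \emph{jet} is an expression $\varphi_0(\tau)+h\varphi_1(\tau)$; jets are multiplied and composed modulo $h^2$. We write $\bO(m)$ for a jet with $|\varphi_0|+|\tau|^{-2/3}|\varphi_1|\le C|m|$. By Cauchy's inequalities, an analytic function of $h$ that is $\OO(m)$ on $\HH_{|\tau|}$ has jet $\bO(m)$.

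Consider large $\tau$ in the sector $-\frac\pi8\le\arg\tau\le\frac{5\pi}8$ for $\diamond=\st$, and in the conjugate sector for $\diamond=\uu$. For $|\tau|\le L\le L'\le2L$, Proposition~\ref{prop:triangle} gives $z^\diamond_L-z_{L'}^\diamond=\OO(e^{-3L/2})$ on $\HH_{L'}$. Hence the jets of $z_L^\diamond$ converge as $L\to\infty$. In this section, $z^\diamond$ denotes the limit jet. It solves \eqref{eq:inner} modulo $h^2$, and it differs by $\bO(e^{-3|\tau|/2})$ from the jet with $L=|\tau|$. By \eqref{eq:innerexp}, both $z^\uu$ and $z^\st$ have the jet of the formal solution as their asymptotic expansion.

\begin{lemma}\label{lem:jets}
\begin{enumerate}
\item On the imaginary half-axis contained in its sector, the jet $Z^\diamond$ is real whenever $h\tau^{2/3}$ is real.
\item For $|\Im\tau|\le1$ and $\Re\tau$ large,
\[
\Delta_1=\bO(e^{-\tau}/\tau),\qquad\Delta_2=e^{-\tau}\Big[(S_0+hS_1)\big(1+\tfrac{5i}9\alpha h\tau^{2/3}\big)+\bO(1/\tau)\Big].
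\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\diamond=\st$ and $h\in\HH_L\cap e^{-i\pi/3}\mathbb R$. The reflection $\tau\mapsto-\bar\tau$ conjugates $a$ and $b$. By Lemma~\ref{lem:chart}, both $Z_L^\st(\tau)$ and $\overline{Z_L^\st(-\bar\tau)}$ are then solutions on $\{|\Re\tau|\le\Im\tau-\kappa,\ \Im\tau\le4L\}$. By item 2 of Proposition~\ref{prop:triangle}, they differ by $\OO(e^{-L})$ at any fixed $\tau$. This difference, regarded as a function of the real number $e^{i\pi/3}h$, extends analytically to $\HH_L$, and the extension is again a difference of two such solutions. So the bound passes to the jets, and $L\to\infty$ gives item 1. The case $\diamond=\uu$ is symmetric.

For item 2, consider first the solutions $z_L^\diamond$. By \eqref{eq:SL} and \eqref{eq:Phibounds},
\[
w_L(L)=e^{-L}\big[S_L(h)e^{5i\chi(a)/9}+\OO(1/L)\big].
\]
By \eqref{eq:w}, $|w_L|$ is nonincreasing on $[L,4L]$. On this interval $M_{12}=\OO(1/L)$ and
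\[
\partial_\tau\Delta_1=-i(M_{11}-qM_{12})\Delta_1-iM_{12}w_L .
\]
The coefficient of $\Delta_1$ has real part at least $\frac23$. Integrating backwards from $4L$ gives $\Delta_1(L)=\OO(e^{-L}/L)$. Now take $L=\tau$, pass to jets and use Proposition~\ref{prop:match}. This proves item 2 for real $\tau$. The equation $\partial_\tau\Delta=(\operatorname{diag}(1,-1)+\bO(1/\tau))\Delta$ extends it to $|\Im\tau|\le1$.
\end{proof}

\subsection{Hill's problem}

We now use the imaginary time $T=it$ as independent variable. By Lemma~\ref{lem:formal},
\[
\frac{dT}{d\tau}=\frac3W=1+\frac{8i}{27}\alpha h\tau^{-1/3}+\bO(\tau^{-2}).
\]
The expansion of this jet contains no term $\tau^{-1}$. For each $\diamond$, choose the primitive $T^\diamond$ whose expansion has no constant term. The inverse jets are
\begin{equation}\label{eq:tauT}
\tau^\diamond(T)=T-\tfrac{4i}9\alpha hT^{2/3}+\bO(1/T).
\end{equation}
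By Lemma~\ref{lem:jets}, $z^\st-z^\uu=\bO(\tau^{1/3}e^{-\tau})$ for $|\Im\tau|\le1$. Integrating from $+\infty$, we get the same bound for $T^\st-T^\uu$. With Cauchy's inequalities in the strip, this gives $\tau^\st-\tau^\uu=\bO(T^{1/3}e^{-T})$ for real $T$.

On the imaginary half-axis, and for real $h\tau^{2/3}$, the derivative $dT^\diamond/d\tau$ is real. So $\Re T^\diamond$ is constant there, and the expansion shows that the constant is $0$.

Introduce Hill's variables by
\[
r=1+ih\xi,\qquad\theta=\pi-hy,\qquad G=1+ihp .
\]
Explicitly, $\xi=\tau^{-1/3}\ell\rho$, $y=\chi(a)/h$ and $p=\tau^{-1/3}\ell\,(\rho(1+r)-r^2W)$. As functions of $T$, these jets have the following three properties.
\begin{enumerate}[label=(\alph*)]
\item The jets $T^{1/3}\xi^\diamond$, $T^{-2/3}y^\diamond$ and $T^{1/3}p^\diamond$ have asymptotic expansions of the form $\sum_k(c_{0k}+hT^{2/3}c_{1k})T^{-k}$, which do not depend on $\diamond$. They are valid in a sector around the closed first quadrant for $\st$, and around the closed fourth quadrant for $\uu$. By Lemma~\ref{lem:chart} and \eqref{eq:tauT},
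\begin{equation}\label{eq:ylead}
y=\alpha T^{2/3}\big(1+\OO(T^{-2})\big)-\tfrac12\alpha^2hT^{4/3}\big(1+\OO(T^{-1})\big).
\end{equation}
\item On the imaginary half-axis, $T^{1/3}\xi^\diamond$ is real whenever $hT^{2/3}$ is real.
\item For large real $T$,
\begin{equation}\label{eq:jump}
\xi^\st-\xi^\uu=\frac{e^{-T}}{2i}\Big[(S_0+hS_1)\big(1+i\alpha hT^{2/3}\big)+\bO(1/T)\Big].
\end{equation}
\end{enumerate}
To see (c), note that at equal values of $\tau$ the difference is $(\Delta_1+\Delta_2)/(2i)$, and substitute \eqref{eq:tauT} in Lemma~\ref{lem:jets}. Since $\partial_\tau\xi=\bO(\tau^{-4/3})$, the mismatch $\tau^\st-\tau^\uu$ contributes only $\bO(e^{-T}/T)$.

The equations of motion are $\dot\theta=G/r^2-1$, $\dot G=-\mu\partial_\theta U$ and $\ddot r=(G^2-r)/r^3-\mu\partial_rU$. Modulo $h^2$, and with $'=d/dT$, they become
\begin{equation}\label{eq:hill}
y'=2\xi-p+hQ_1(\xi,p),\qquad p'=\partial_y\Omega,\qquad\xi''=\xi-2p+\partial_\xi\Omega+hQ_2(\xi,p).
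\end{equation}
Here $\Omega=(y^2-\xi^2+ih\xi y^2)^{-1/2}\sim1/y$, and $Q_1,Q_2$ are quadratic forms. For $h=0$ this is Hill's problem in imaginary time. The expansions in (a) solve \eqref{eq:hill} formally, and we now compute the part of them that we need.

\emph{Order $h^0$.} The three coefficients of index $k\ge1$ solve a linear system whose determinant is a nonzero multiple of $(k-\frac23)(k+\frac13)-\frac49=(k-1)(k+\frac23)$. By \eqref{eq:ylead}, those of index $1$ vanish. By induction, so do all those of odd index. Hence
\[
(\xi,y,p)=\alpha\big(T^{-1/3}X,\ T^{2/3}Y,\ T^{-1/3}P\big),
\]
where $X,Y,P$ are power series in $\zeta=T^{-2}$ with $(X_0,Y_0,P_0)=(\frac49,1,\frac29)$. Put
\[
\mathsf F=Y(Y^2-\zeta X^2)^{-3/2},\qquad\mathsf K=X(Y^2-\zeta X^2)^{-3/2}.
\]
The coefficients of $\zeta^n$, for $n\ge1$, are determined by
\begin{equation}\label{eq:rec0}
\begin{gathered}
(2n+\tfrac13)P_n=\tfrac2{27}\mathsf F_n,\qquad(\tfrac23-2n)Y_n=2X_n-P_n,\\
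X_n=(2n-\tfrac53)(2n-\tfrac23)X_{n-1}+2P_n-\tfrac2{27}\mathsf K_{n-1}.
\end{gathered}
\end{equation}

\emph{Order $h^1$.} The forcing terms lie in $T^{-2/3}\mathbb C[[\zeta]]$ in the first and third equations of \eqref{eq:hill}, and in $T^{-5/3}\mathbb C[[\zeta]]$ in the second. They affect only the coefficients of odd index $k$. So the part of even index solves the homogeneous variational equation. We write it as
\[
\tfrac12\alpha^2\big(T^{1/3}\wt X,\ -T^{4/3}\wt Y,\ T^{1/3}\wt P\big).
\]
By \eqref{eq:ylead} and \eqref{eq:hill}, $(\wt X_0,\wt Y_0,\wt P_0)=(-\frac89,1,-\frac49)$. Put $\wt{\mathsf F}=\wt X\partial_X\mathsf F-\wt Y\partial_Y\mathsf F$ and $\wt{\mathsf K}=\wt X\partial_X\mathsf K-\wt Y\partial_Y\mathsf K$. The remaining coefficients are determined by
\begin{equation}\label{eq:rec1}
\begin{gathered}
(2n-\tfrac13)\wt P_n=\tfrac2{27}\wt{\mathsf F}_n,\qquad(2n-\tfrac43)\wt Y_n=2\wt X_n-\wt P_n,\\
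\wt X_n=(2n-\tfrac73)(2n-\tfrac43)\wt X_{n-1}+2\wt P_n-\tfrac2{27}\wt{\mathsf K}_{n-1}.
\end{gathered}
\end{equation}

\subsection{End of the proof of Proposition \ref{prop:coef}}

With the notation $(s)_k=\Gamma(s+k)/\Gamma(s)$, define the rational numbers
\[
x_n=X_n/(\tfrac13)_{2n},\qquad\tilde x_n=\wt X_n/(\tfrac53)_{2n-2}.
\]

\begin{proposition}\label{prop:limits}
Both sequences converge, and
\[
S_0=\frac{2\pi\alpha}{\Gamma(1/3)}\lim_{n\to\infty}x_n,\qquad\Re S_1=\frac{\pi\alpha^2}{\Gamma(5/3)}\lim_{n\to\infty}\tilde x_n .
\]
\end{proposition}

\begin{proof}
Write $T^{1/3}\xi^\diamond=\varphi_0^\diamond+hT^{2/3}\varphi_1^\diamond$, so that $\varphi_j^\diamond\sim\sum_kc_{jk}T^{-k}$. By (b) and Schwarz reflection, $\varphi_j^\st$ extends to the closed upper half-plane and $\varphi_j^\uu$ to the closed lower one, outside a disc of some radius $r_0$. The expansions are preserved. The jump $J_j=\varphi_j^\st-\varphi_j^\uu$ satisfies $J_j(-T)=\overline{J_j(T)}$ for $T\geq r_0$.

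Apply Cauchy's theorem to $\varphi_j^\diamond T^{k-1}$ on the two half-annuli, add the results and let the outer radius tend to infinity. This gives
\[
2\pi i\,c_{jk}=-\int_{r_0}^\infty\Big(J_j(T)-(-1)^k\overline{J_j(T)}\Big)T^{k-1}\,dT+\OO(r_0^k).
\]
By \eqref{eq:jump},
\[
J_0=\frac{T^{1/3}e^{-T}}{2i}\big(S_0+\OO(T^{-1})\big),\qquad
J_1=\frac{T^{-1/3}e^{-T}}{2i}\big(S_1+i\alpha S_0T^{2/3}+\OO(T^{-1/3})\big).
\]
Hence $4\pi c_{0k}=\Gamma(k+\frac13)\big(S_0+(-1)^k\overline{S_0}+o(1)\big)$. Since $c_{0k}=0$ for odd $k$, the number $S_0$ is real. The term $i\alpha S_0T^{2/3}$ then cancels for even $k$, and $2\pi c_{1,2n}=\Gamma(2n-\frac13)(\Re S_1+o(1))$. It remains to recall that $c_{0,2n}=\alpha X_n$ and $c_{1,2n}=\frac12\alpha^2\wt X_n$.
\end{proof}

\begin{lemma}\label{lem:rec}
We have $0.51\le\lim x_n\le0.575$ and $\lim\tilde x_n\ge0.2$.
\end{lemma}

This is proved in Appendix~\ref{app:rec}. Since $2\pi\alpha/\Gamma(\frac13)=5.58\ldots$ and $\pi\alpha^2/\Gamma(\frac53)=19.7\ldots$, Proposition~\ref{prop:coef} follows.

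\appendix

\section{Estimates for the formal solutions}\label{app:slow}

We prove Lemma~\ref{lem:slow}. The formal solution is determined order by order, because $D$ is invertible. Write $\mathcal N=D\eta+\mathcal N_1$. Then $\mathcal N_1(s,0,\epsilon)=\OO(\epsilon)$ and $D_\eta\mathcal N_1=\OO(|\epsilon|+|\eta|)$.

Fix $N\ge1$, and let $\epsilon$ be complex with $|\epsilon|\le c/N$, where $c$ is small. Define
\[
\eta^0=0,\qquad\eta^{k+1}=D^{-1}\big(\epsilon\partial_s\eta^k-\mathcal N_1(s,\eta^k,\epsilon)\big).
\]
We estimate $\eta^k$ on the disc $|s|\le d_0(1-\frac k{2N+2})$. Each derivative then costs a factor $CN$, and induction gives
\[
|\eta^{k+1}-\eta^k|\le C|\epsilon|\,(C'N|\epsilon|)^k,\qquad|\eta^{k+1}|\le2C|\epsilon|,\qquad0\le k\le N .
\]
So on $|s|\le d_0/2$ the function $\eta^N$ solves the equation up to the defect $D(\eta^{N+1}-\eta^N)$. In particular, its Taylor series in $\epsilon$ agrees with $\hat\eta$ through order $N$.

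The function $\Psi(0,\eta^N(0),\epsilon)$ is analytic and bounded by $C_0$ on $|\epsilon|\le c/N$. Cauchy's inequalities give $|\Psi_N|\le C_0(N/c)^N$. For $|\epsilon|\le c/(2N)$, they also give the desired remainder bound with $\eta^N$ in place of $\eta$.

Now let $0<\epsilon\le c/(2N)$, and let $\eta$ be a solution as in the statement. Along $s=it$, the difference $\upsilon=\eta-\eta^N$ satisfies
\[
\epsilon\,\partial_t\upsilon=\big(iD+\OO(\delta_0)\big)\upsilon+\OO\big((C'N\epsilon)^N\big).
\]
The matrix $iD$ is hyperbolic. Integrate its stable components from $t=-d_0/2$ and its unstable components from $t=d_0/2$. For small $\delta_0$, the term $\OO(\delta_0)\upsilon$ can be absorbed, and we get
\[
|\upsilon(t)|\le C\big(e^{-c(d_0/2-|t|)/\epsilon}+(C'N\epsilon)^N\big).
\]
Since $e^{-x}\le(N/x)^N$ for $x>0$, this proves the lemma for $\epsilon\le c/(2N)$. For larger $\epsilon$, the claim follows from the bounds on $\Psi$ and on the $\Psi_n$, after increasing $K$.\qed

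\section{Estimates for the recurrences}\label{app:rec}

We prove Lemma~\ref{lem:rec}. If $m_0=1$ and the ratios $m_{k+1}/m_k$ are nondecreasing, then $m_{j+k}\ge m_jm_k$. In that case the norm $\sum|f_k|/m_k$ on power series is submultiplicative. We use three norms of this kind, $\|\cdot\|$, $\|\cdot\|'$ and $\|\cdot\|^\sim$, whose weights for $k\ge1$ are
\[
m_k=\tfrac92(\tfrac43)_{2k}=\tfrac92(6k+1)(\tfrac13)_{2k},\qquad m_k'=\tfrac3{10}(2k+\tfrac43)m_k,\qquad\tilde m_k=(\tfrac53)_{2k}.
\]
We have $m_1=m_1'=14$, $\|f\|'\le\|f\|$ and $\|\zeta f\|\le\frac1{14}\|f\|'$.

Put $g=1-Y$ and $(1-t)^{-3/2}=\sum\gamma_jt^j$. Then
\begin{equation}\label{eq:FK}
\mathsf F=\sum_j\gamma_j\zeta^jX^{2j}Y^{-2j-2},\qquad\mathsf K=\sum_j\gamma_j\zeta^jX^{2j+1}Y^{-2j-3}
\end{equation}
are power series in $\zeta,X,g$ with nonnegative coefficients.

\subsection{The sequence $x_n$}

For $n=1$, \eqref{eq:rec0} gives
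\[
X_1=\tfrac{488}{2187},\qquad x_1=\tfrac{122}{243},\qquad g_1=\tfrac{76}{243},\qquad\mathsf F_1=\tfrac{224}{243},\qquad\mathsf K_1=\tfrac{1688}{2187}.
\]
For $n\ge2$, put $\bar x_n=x_{n-1}-\frac3{10}\mathsf K_{n-1}/m'_{n-1}$ and $e_n=[3(6n+1)(3n-1)]^{-1}$. Then \eqref{eq:rec0} reads
\begin{equation}\label{eq:norm0}
x_n=\bar x_n+2\frac{\mathsf F_n}{m_n},\qquad
\frac{g_n}{m_n}=e_n\Big(2\bar x_n+3\frac{\mathsf F_n}{m_n}\Big)=e_n\Big(2x_n-\frac{\mathsf F_n}{m_n}\Big).
\end{equation}
We have $e_2=\frac1{195}$ and $n^{-2}\le54e_n\le(n-\frac7{12})^{-1}-(n+\frac5{12})^{-1}$. Hence $0.0124<\sum_{n\ge2}e_n<0.0131$.

We prove by induction that $0\le x_k\le0.6$ and $0\le g_k/m_k\le1.2\,e_k$ for all $k\ge2$. Assume this for $2\le k<n$. Let $X^\circ,g^\circ$ be the truncations of $X,g$ to degree less than $n$, and let $\mathsf F^\circ,\mathsf K^\circ$ be the series \eqref{eq:FK} built from them. These series have nonnegative coefficients. They agree with $\mathsf F,\mathsf K$ below degree $n$, and $\mathsf F_n=\mathsf F_n^\circ+2g_n$.

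Since $(\frac13)_{2k}/m_k'=\frac{20}{9(6k+1)(6k+4)}$ and $\sum_{k\ge2}\frac1{(6k+1)(6k+4)}\le\frac1{69}$, we have
\[
\|X^\circ\|'\le\tfrac49+\tfrac1{14}X_1+0.6\cdot\tfrac{20}{621}<0.48,\qquad
\|g^\circ\|\le\tfrac1{14}g_1+1.2\cdot0.0131<0.0381 .
\]
So $\|\zeta(X^\circ)^2\|<0.0165$. As $(0.9619^2-0.0165)^{-3/2}<1.15435$, formula \eqref{eq:FK} gives
\[
\|\mathsf F^\circ\|<0.9619\cdot1.15435<1.1104,\qquad\|\mathsf K^\circ\|'<0.48\cdot1.15435<0.5542 .
\]

Summing \eqref{eq:norm0}, we get
\[
\bar x_n\ge x_1-0.3\,(0.5542-\tfrac49)+2\sum_{k=2}^{n-1}\frac{\mathsf F_k}{m_k}\ge0.469+2\sum_{k=2}^{n-1}\frac{\mathsf F_k}{m_k}.
\]
Also, $(1-6e_n)g_n/m_n=e_n(2\bar x_n+3\mathsf F_n^\circ/m_n)$. Hence $g_n/m_n\ge0.938\,e_n$. It follows that $\mathsf F_n>0$, $x_n>0$ and $g_n/m_n\le2e_nx_n$. Summing \eqref{eq:norm0} once more,
\[
x_n\le x_1-\tfrac3{140}\mathsf K_1+2\big(0.1104-\tfrac1{14}\mathsf F_1\big)+8e_nx_n<0.575+8e_nx_n .
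\]
Since $e_n\le\frac1{195}$, we get $x_n<0.6$, which completes the induction.

The last display also gives $\lim x_n\le0.575$. Finally, $\mathsf F_k\ge2g_k$ gives
\[
\lim x_n\ge0.469+4\cdot0.938\cdot0.0124>0.51 .
\]

\subsection{The sequence $\tilde x_n$}

We first bound $X/Y$. The numbers $t_j=(\frac13)_j/(\frac53)_j=1,\frac15,\frac1{10},\dots$ decrease, and $\frac13t_j=(j+\frac23)t_j-(j+\frac53)t_{j+1}$. So $\sum_jt_j\le2$ and $\sum_{k\ge2}t_{2k}\le0.35$. For $k\ge2$ we have $X_k/\tilde m_k\le0.6\,t_{2k}$ and, by \eqref{eq:rec0}, $g_k\le0.6X_k$. Hence $\|X\|^\sim<0.705$ and $\|g\|^\sim<0.197$, and therefore
\begin{equation}\label{eq:XY}
\|X/Y\|^\sim<0.9 .
\end{equation}

Put $\mathsf A=-\partial_Y\mathsf F$, $\mathsf C=-\partial_Y\mathsf K$ and $\mathsf D=\partial_X\mathsf K$, and note that $\partial_X\mathsf F=\zeta\mathsf C$. By \eqref{eq:FK}, these series have nonnegative coefficients. Moreover, coefficient by coefficient,
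\begin{equation}\label{eq:ACD}
\mathsf D\le\mathsf A,\qquad\mathsf C\le\tfrac32(X/Y)\,\mathsf A .
\end{equation}
With $\mathsf E=\mathsf A\wt Y$ and $\mathsf B=\mathsf C\wt Y$, we have $\wt{\mathsf F}=\mathsf E+\zeta\mathsf C\wt X$ and $\wt{\mathsf K}=\mathsf B+\mathsf D\wt X$. The first coefficients are
\[
\mathsf E_0=2,\quad\mathsf B_0=\tfrac43,\quad\mathsf D_0=1,\quad\tilde x_1=\wt X_1=\tfrac{1288}{2187},\quad\wt P_1=\tfrac{464}{2187},\quad\wt Y_1=\tfrac{352}{243},\quad\mathsf E_1=\tfrac{1448}{243}.
\]

We prove by induction that $\tilde x_k\ge0.2$ and $\wt X_k\ge\wt P_k$ for all $k\ge1$. Let $n\ge2$ and assume this for $1\le k<n$. By \eqref{eq:rec1}, $0<\wt X_k\le2k\wt Y_k$ for these $k$. Since $\wt X_0=-\frac89$ and $\wt Y_0=1$, we obtain from \eqref{eq:ACD}
\[
\wt{\mathsf K}_1\le\mathsf B_1+\wt X_1,\qquad\wt{\mathsf K}_k\le\mathsf B_k+2k\mathsf E_k\quad(2\le k<n),\qquad\wt{\mathsf F}_k\ge\mathsf E_k-\tfrac89\mathsf B_{k-1}\quad(2\le k\le n).
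\]
Put $\pi_k=\wt P_k/\tilde m_{k-1}$ and $b_k=\mathsf B_k/\tilde m_k$. For $2\le k\le n$, \eqref{eq:rec1} gives
\begin{equation}\label{eq:norm1}
\tilde x_k=\tilde x_{k-1}+2\pi_k-\frac2{27}\frac{\wt{\mathsf K}_{k-1}}{\tilde m_{k-1}},\qquad
\pi_k\ge\frac2{27}\Big(2k+\frac23\Big)\frac{\mathsf E_k}{\tilde m_k}-\frac{b_{k-1}}{54}.
\end{equation}

Let $s_n=\tilde x_n-2\pi_n-\frac1{27}b_{n-1}$ and $\Sigma=\sum_{k=2}^{n-1}\mathsf E_k/\tilde m_k\ge0$. Summing \eqref{eq:norm1},
\[
s_n\ge\frac{59}{60}\wt X_1+\frac2{27}\sum_{k=2}^{n-1}\Big(2k+\frac43\Big)\frac{\mathsf E_k}{\tilde m_k}-\frac19\sum_{k=1}^{n-1}b_k .
\]
By \eqref{eq:XY} and \eqref{eq:ACD},
\[
\sum_{k=1}^{n-1}b_k\le1.35\,\big(2+\tfrac9{40}\mathsf E_1+\Sigma\big)-\tfrac43<3.18+1.35\,\Sigma .
\]
Therefore $s_n>0.579-0.354+(\frac{32}{81}-0.15)\Sigma>0.2$.

Next, use the second equation of \eqref{eq:rec1}, the bound on $\pi_n$ in \eqref{eq:norm1}, and $\mathsf E_n\ge2\wt Y_n$. They give
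\[
\Big(2n-\frac43\Big)\frac{\wt Y_n}{\tilde m_{n-1}}=2s_n+\frac2{27}b_{n-1}+3\pi_n\ge2s_n+\frac4{9(2n-\frac13)}\,\frac{\wt Y_n}{\tilde m_{n-1}} .
\]
So $\wt Y_n>0$. Then $\mathsf E_n>0$, and hence $\pi_n\ge-b_{n-1}/54$. It follows that $\tilde x_n\ge s_n>0.2$ and $\tilde x_n-\pi_n\ge s_n>0$. This completes the induction and the proof of Lemma~\ref{lem:rec}.\qed

\end{document}
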